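\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}

\title{Krein systems with measure accelerants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krein's correspondence between accelerants and potentials is known for
integrable matrix functions. We extend it to finite matrix measures. Atoms and
singular continuous parts are allowed, and neither symmetry nor positivity is
assumed. A measure generates a Krein system with a measure potential exactly
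when its truncated convolution operators are uniformly invertible on $L^1$. The
correspondence is biholomorphic, and a resultant operator recovers the
accelerant from the matrizant. In this criterion $L^2$ can replace $L^1$ if
there is no singular continuous part, but not in general, even for scalar
positive definite kernels.
\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a theorem of Alpay, Gohberg, Kaashoek, Lerer and
Sakhnovich \cite[Theorem 1.2]{AGKLS1}, which for continuous kernels goes back
to M.G. Krein \cite{Kr}.

\begin{Tm}\label{old}
Let $k$ be a hermitian $r\times r$ matrix function on $[-\bT,\bT]$, continuous
apart from a possible jump at $0$. Suppose that for $0<\tau\le\bT$ the operator
$T_\tau f=f-\int_0^\tau k(\cdot-s)f(s)\,ds$ is invertible on $L^1(0,\tau)$, and
let $\gamma_\tau(t,s)$ be the kernel of $T_\tau^{-1}-I$. Then
$a(\tau)=\gamma_\tau(\tau,0)$ is continuous, and the functions
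\begin{align*}
\cP(\tau,\la)&=e^{i\la\tau}\Big(I_r+\int_0^\tau e^{-i\la x}\gamma_\tau(x,0)\,dx\Big),\\
\cP_*(\tau,\la)&=I_r+\int_0^\tau e^{i\la x}\gamma_\tau(\tau-x,\tau)\,dx
\end{align*}
satisfy $\partial_\tau\cP=i\la\cP+\cP_*a$ and $\partial_\tau\cP_*=\cP a^*$.
\end{Tm}

The function $k$ is called the accelerant and $a$ the potential. Theorem 1.3 of
\cite{AGKLS1} recovers $k$ from $a$ by means of the resultant operator, and by
\cite{AGKLS2} every continuous potential occurs. For locally square integrable
data see \cite{De}. The most general result of this type known to us is that of
Mykytyuk and Puyda \cite{MP}: for $1\le p<\infty$, accelerants in $L^p$,
hermitian or not, correspond one-to-one to pairs of potentials in $L^p$, and the
correspondence is locally Lipschitz in both directions. In all these results
$T_\tau-I$ is compact.

Potentials that are measures have been studied in the scalar selfadjoint case.
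Zeng \cite{Ze} developed the spectral theory of the corresponding Dirac
operators, but his Gelfand--Levitan condition concerns integrable kernels.
Bessonov and Gubkin \cite{BG} solved the inverse problem for point masses on a
lattice, where it reduces to the Schur algorithm; the non-hermitian lattice
recursion is Baxter's \cite{Bax}. See also \cite{An} for impedance equations with
coefficients of bounded variation. In the other direction, Bessonov \cite{Be}
attached to every scalar, bounded, strictly positive Wiener--Hopf operator a
canonical system with a locally integrable Hamiltonian of determinant one.

In this paper we let both the accelerant and the potential be arbitrary finite
matrix measures, and we determine exactly when the Krein system exists.

We need some notation. Convolution is written as a product, $\delta_t$ is the unit
mass at $t$, and $\delta$ is $\delta_0$ times an identity matrix. For a measure
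$h$ we write $|h|$ for its variation, $\|h\|=|h|(\BR)$, $\check h(E)=h(-E)$ and
$h^\sharp(E)=h(-E)^*$. A measure or function $h$ \emph{lives on} $E$ if it equals
its restriction $h|_E$. The spaces $L^p(J)$, $M(J)$ (finite measures) and
$\cB(J)$ (bounded Borel functions) consist of $\BC^r$-valued objects living on $J$.

Let $\cK$ be the Banach space of finite $r\times r$ matrix measures $k$ on
$(-\bT,\bT)$ with $k\{0\}=0$. For $k\in\cK$ put $w=\delta-k$. An interval $J$,
possibly a single point, is \emph{admissible} if $J-J\subset(-\bT,\bT)$. For such
$J$ let
\[
T_Jx=(wx)|_J,\qquad T_\tau=T_{(0,\tau)}.
\]
We call $k$ an \emph{accelerant} if the operators $T_\tau$, $0<\tau\le\bT$, are
invertible on $L^1(0,\tau)$ with uniformly bounded inverses. Theorem \ref{main3}
will show that the uniform bound is automatic in the situations considered in
\cite{AGKLS1,MP}. A \emph{Krein pair} of $k$ at $\tau$ consists of finite matrix
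measures $p_\tau,q_\tau$ such that $p_\tau-\delta$ lives on $(0,\tau)$,
$q_\tau-\delta$ lives on $(-\tau,0)$, and
\begin{equation}\label{orth}
(wp_\tau)|_{(0,\tau)}=0,\qquad (wq_\tau)|_{(-\tau,0)}=0 .
\end{equation}
The corresponding \emph{Krein orthogonal functions} are
\begin{equation}\label{PP}
\cP(\tau,\la)=e^{i\la\tau}\int e^{-i\la x}p_\tau(dx),\qquad
\cP_*(\tau,\la)=\int e^{-i\la x}q_\tau(dx).
\end{equation}

A \emph{potential} is a pair $(a,b)$ of finite $r\times r$ matrix measures on
$(0,\bT)$ such that $I_r-b\{t\}a\{t\}$ is invertible for every $t$. Potentials
form an open set for the norm $\|a\|+\|b\|$. The \emph{Krein system} with
potential $(a,b)$ is the equation
\begin{equation}\label{sys}
Y(\tau,\la)=Y(0,\la)+i\la\int_0^\tau Y(t,\la)\begin{bmatrix}I_r&0\\0&0\end{bmatrix}dt
+\int_{(0,\tau)}Y(t,\la)\,Q(dt),
\end{equation}
where $Q=\left[\begin{smallmatrix}0&b\\a&0\end{smallmatrix}\right]$ and
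$Y(\cdot,\la)$ is bounded and Borel on $[0,\bT]$. Theorem \ref{old} concerns the
potential $(a(t)\,dt,\,a(t)^*dt)$.

Finally, an \emph{$L$-algebra} is a closed unital convolution algebra of finite
scalar measures on $\BR$ which contains, with $h$, all finite measures absolutely
continuous with respect to $|h|$. Our first main result is the following.

\begin{Tm}\label{main1}
For $k\in\cK$ the following are equivalent.
\begin{itemize}
\item[(i)] $k$ is an accelerant.
\item[(ii)] There is $c>0$ such that $\|T_\tau f\|_1\ge c\|f\|_1$ for all
$0<\tau\le\bT$ and $f\in L^1(0,\tau)$.
\item[(iii)] $T_J$ is invertible on $M(J)$ for every admissible $J$.
\item[(iv)] There are Krein pairs of $k$ at all $0<\tau\le\bT$ and a potential
$(a,b)$ such that $Y=[\,\cP\ \ \cP_*\,]$ solves \eqref{sys} with
$Y(0,\la)=[\,I_r\ \ I_r\,]$.
\end{itemize}
The Krein pairs and the potential in {\rm(iv)} are unique. Moreover:
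\begin{itemize}
\item[(1)] The accelerants form an open subset of $\cK$, and $k\mapsto(a,b)$ maps
it biholomorphically onto the set of all potentials. In particular, this map and
its inverse are locally Lipschitz.
\item[(2)] The entries of $k$ belong to a given $L$-algebra if and only if those
of $a$ and $\check b$ do. Thus $k$ is absolutely continuous, atomless or discrete
exactly when its potential is.
\item[(3)] For a partition $0=t_0<\dots<t_n=\bT$ put
$E_j=[t_{j-1},t_j)\setminus\{0\}$. As the mesh tends to zero, we have in norm
\[
\sum_j p_{t_j}|_{E_j}\to a,\qquad \sum_j q_{t_j}|_{-E_j}\to\check b .
\]
\item[(4)] If $k=k^\sharp$ and $k$ has no atoms, then $b=a^*$.
\end{itemize}
\end{Tm}

Statement (3) takes the place of the formula $a(\tau)=\gamma_\tau(\tau,0)$. The
second main result recovers $k$ from the \emph{matrizant} $\cU(\tau,\la)$, the
solution of \eqref{sys} with $\cU(0,\la)=I_{2r}$.

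\begin{Tm}\label{main2}
Let $(a,b)$ be any potential. There are finite matrix measures $f$ on $(0,\bT)$
and $g$ on $(-\bT,0)$ such that
\[
\begin{bmatrix}I_r&I_r\end{bmatrix}\cU(\bT,-\la)
\begin{bmatrix}e^{i\la\bT}I_r&0\\0&I_r\end{bmatrix}
=\begin{bmatrix}I_r&I_r\end{bmatrix}
+\int e^{i\la x}\begin{bmatrix}f(dx)&g(dx)\end{bmatrix}.
\]
The resultant operator $\bR h=h+(hf)|_{(0,\bT)}+(hg)|_{(-\bT,0)}$ is invertible on
$\cK$, and the accelerant of $(a,b)$ is
\begin{equation}\label{res}
k=\bR^{-1}(f+g).
\end{equation}
\end{Tm}

For $k$ as in Theorem \ref{old}, the involution $h\mapsto h^\sharp$ turns
\eqref{res} into the formula of \cite[Theorem 1.3]{AGKLS1}.

For integrable kernels it makes no difference on which space $L^p$ one inverts
$T_\tau$. For measures it does.

\begin{Tm}\label{main3}
{\rm(a)} If $k\in\cK$ has no atoms, or if $T_\bT$ is strictly positive on
$L^2(0,\bT)$, then $k$ is an accelerant as soon as each $T_\tau$ is invertible on
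$L^1(0,\tau)$.

{\rm(b)} If $k\in\cK$ has no singular continuous part, then $k$ is an accelerant
if and only if the operators $T_\tau$ are invertible on $L^2(0,\tau)$ with
uniformly bounded inverses. In particular, strict positivity of $T_\bT$ suffices.

{\rm(c)} For every $\ep>0$ there is a scalar, real, even, singular continuous
$k\in\cK$ such that $I\le T_\bT\le(1+\ep)I$ on $L^2(0,\bT)$, but $k$ is not an
accelerant.
\end{Tm}

We construct the potential by layer stripping, the continuous form of the Schur
algorithm; see \cite{BLK} and \cite[Section 10]{De}. This procedure is local.
The main point is to show that the variation of the potential cannot become
infinite at some $\tau\le\bT$, although $T_\tau-I$ need not be compact. This is
done in Proposition \ref{key}. We also use a version for measures of the
Gohberg--Heinig inversion formula \cite{GH}. Part (c) above is a finite interval
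form of the Wiener--Pitt phenomenon \cite{WP}.

Here is an illustration of Theorem \ref{main1}. Take $r=1$, $\bT=2$ and
\[
k=\beta\delta_{-1}+\alpha\delta_1+h,\qquad \alpha\beta\ne1,
\]
where $h$ is any finite measure on $(1,2)$, for instance a Cantor measure. Let $e$
be the measure on $(1,2)$ that solves the Volterra equation
$(1-\alpha\beta)e-\beta(\delta_{-1}he)|_{(1,2)}=h$. Substitution in \eqref{orth}
shows that one can take $p_\tau=q_\tau=\delta$ for $\tau\le1$, and
\[
p_\tau=\delta+\alpha\delta_1+(\delta+\beta\delta_{-1})(e|_{(1,\tau)}),\qquad
q_\tau=\delta+\beta\delta_{-1}\qquad(1<\tau\le2).
\]
The functions \eqref{PP} satisfy \eqref{sys} with $a=\alpha\delta_1+e$ and
$b=\beta\delta_1$.

The paper is organized as follows. Section \ref{secsys} attaches a kernel to each
potential. In Section \ref{secinv} we invert $T_J$ and the resultant for such
kernels. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{secmain}.
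Section \ref{secclass} treats the classes in parts (a) and (b) of Theorem
\ref{main3}, and Section \ref{secex} contains the example for part (c).

\section{Krein systems with measure potentials}\label{secsys}

Let $\cM_+$ and $\cM_-$ be the rings of locally finite matrix measures living on
$[0,\infty)$ and on $(-\infty,0]$. If $h\in\cM_\pm$ and $h\{0\}$ is invertible,
then $h$ is invertible in $\cM_\pm$. Indeed, on a bounded interval the Neumann
series converges after multiplication by $e^{-N|t|}$ with $N$ large. Inverses of
one-sided measures are always meant in this sense. Their restrictions to bounded
intervals depend holomorphically on $h$.

Let $(a,b)$ be a pair of finite matrix measures on $(0,\bT)$. Put $\mu=|a|+|b|$
and $Z_t=\operatorname{diag}(\delta,\delta_tI_r)$. For an interval
$E\subset(0,\bT)$ define the $2r\times2r$ matrix measure
\begin{equation}\label{series}
U^E=\delta+\sum_{n\ge1}\ \int\limits_{\substack{t_1<\dots<t_n\\ t_j\in E}}
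Z_{t_1}Q(dt_1)Z_{t_1}^{-1}\cdots Z_{t_n}Q(dt_n)Z_{t_n}^{-1}.
\end{equation}
This is the Peano series of a product integral \cite{GJ}; in the scalar
selfadjoint case such a series is used in \cite{Ze}. Each $r\times r$ block of the
$n$-th term is the image of a product measure under an alternating sum of the
$t_j$, and has norm at most $\mu(E)^n/n!$. For example,
\begin{align*}
U^E_{11}&=\delta+\int_{t_1<t_2}\delta_{t_2-t_1}\,b(dt_1)a(dt_2)+\cdots,\\
U^E_{21}&=a|_E+\int_{t_1<t_2<t_3}\delta_{t_1-t_2+t_3}\,a(dt_1)b(dt_2)a(dt_3)+\cdots .
\end{align*}
Thus $U^E$ is an entire function of $(a,b)$. If $E$ is split into a left part
$E_1$ and a right part $E_2$, then $U^E=U^{E_1}U^{E_2}$. Picard iteration shows
that \eqref{sys} has exactly one solution for each initial value, and that
\begin{equation}\label{matrizant}
\cU(\tau,\la)=\int e^{-i\la x}\,U^{(0,\tau)}(dx)
\begin{bmatrix}e^{i\la\tau}I_r&0\\0&I_r\end{bmatrix}.
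\end{equation}

Now let $(a,b)$ be a potential. Then $Q^\times(dt)=-(I_{2r}+Q\{t\})^{-1}Q(dt)$ is
a finite measure. Let $V^E$ be the series \eqref{series} with $Q^\times$ in place
of $Q$ and with the order $t_1>\dots>t_n$. In $U^EV^E-\delta$ collect the terms
whose largest variable is $t$. They contain the middle factor
$Q(dt)+Q^\times(dt)+Q\{t\}Q^\times(dt)=0$. Hence $V^E=(U^E)^{-1}$.

Put $E^\circ=(E-E)\cap(0,\infty)$. The location of the alternating sums gives:
\begin{equation}\label{supp}
\begin{aligned}
&U^E_{21},\ V^E_{21}\ \text{live on }E, &\quad
&U^E_{11}-\delta,\ \ V^E_{22}-V^E_{22}\{0\}\delta\ \ \text{live on }E^\circ,\\
&U^E_{12},\ V^E_{12}\ \text{live on }-E, &\quad
&U^E_{22}-\delta,\ \ V^E_{11}-V^E_{11}\{0\}\delta\ \ \text{live on }-E^\circ.
\end{aligned}
\end{equation}
Only the diagonal blocks of $Q^\times$ contribute to $V^E_{11}\{0\}$ and
$V^E_{22}\{0\}$. These two matrices are therefore absolutely convergent ordered
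products of the factors $(I_r-b\{t\}a\{t\})^{-1}$ and $(I_r-a\{t\}b\{t\})^{-1}$,
respectively, and so they are invertible. Replacing all blocks of $Q$ and
$Q^\times$ by their variations, we obtain a finite positive measure $\nu$ such that
\begin{equation}\label{major}
\sum_{i,j}\big(|U^E_{ij}|+|V^E_{ij}|\big)\le\nu\qquad\text{for all }E.
\end{equation}

An \emph{initial interval} is a subset $S$ of $(0,\bT)$ of the form $\emptyset$,
$(0,\tau)$ or $(0,\tau]$. We put $S'=(0,\infty)\setminus S$. With $U=U^S$ and
$V=V^S$ let
\[
\begin{bmatrix}p&q\end{bmatrix}=\begin{bmatrix}I_r&I_r\end{bmatrix}U,\qquad
\begin{bmatrix}q^\times\\-p^\times\end{bmatrix}=V\begin{bmatrix}I_r\\-I_r\end{bmatrix}.
\]
Then $p,p^\times$ live on $\{0\}\cup S$ and $q,q^\times$ on $\{0\}\cup(-S)$. We have
$p\{0\}=q\{0\}=I_r$, the matrices $p^\times\{0\}$, $q^\times\{0\}$ are invertible, and
$UV=\delta$ gives
\begin{equation}\label{comm}
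pq^\times=qp^\times .
\end{equation}

For $k\in\cK$ let $k_+=k|_{(0,\bT)}$ and $k_-=k|_{(-\bT,0)}$, and put
\[
\Phi=\begin{bmatrix}\delta-k_-&-k_-\\-k_+&\delta-k_+\end{bmatrix},\quad
\begin{bmatrix}A&B\\C&D\end{bmatrix}=\Phi U=
\begin{bmatrix}U_{11}-k_-p&U_{12}-k_-q\\U_{21}-k_+p&U_{22}-k_+q\end{bmatrix}.
\]
Adding the rows, and multiplying on the right by
$V\left[\begin{smallmatrix}I_r\\-I_r\end{smallmatrix}\right]$, we get
\begin{gather}
wp=A+C,\qquad wq=B+D,\label{wp}\\
Aq^\times-Bp^\times=\delta,\qquad Dp^\times-Cq^\times=\delta.\label{bez}
\end{gather}
We say that the potential \emph{matches $k$ on $S$} if $C|_S=0$ and $B|_{-S}=0$.
This involves only its restriction to $S$, and is equivalent to
\begin{equation}\label{kappa}
k|_S=(U_{21}p^{-1})|_S,\qquad k|_{-S}=(U_{12}q^{-1})|_{-S}.
\end{equation}
So each potential matches exactly one $k\in\cK$ on $(0,\bT)$. We denote this $k$ by
$\kappa(a,b)$. By \eqref{kappa} the map $\kappa$ is holomorphic.

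\begin{La}\label{level}
Suppose that a potential matches $k$ on $S$. Then $A$, $B$, $C$, $D$ live on
$(-\infty,0]$, $-S'$, $S'$, $[0,\infty)$, respectively. The matrices $A\{0\}$ and
$D\{0\}$ are the inverses of $V_{11}\{0\}$ and $V_{22}\{0\}$, and
\begin{equation}\label{det}
\det U(\BR)=\det D\{0\}.
\end{equation}
The potential also matches $k$ on every initial interval $S_1\subset S$.
\end{La}

\begin{proof}
The measure $C$ lives on $(0,\infty)$, hence on $S'$. Thus $Cq^\times$ lives on
$(0,\infty)$. By \eqref{bez}, $D=(\delta+Cq^\times)(p^\times)^{-1}$ belongs to
$\cM_+$, and $D\{0\}=V_{22}\{0\}^{-1}$. The argument for $B$ and $A$ is symmetric.

Take determinants over the commutative ring of compactly supported scalar
measures. From
$U\left[\begin{smallmatrix}\delta&V_{12}\\0&V_{22}\end{smallmatrix}\right]
=\left[\begin{smallmatrix}U_{11}&0\\U_{21}&\delta\end{smallmatrix}\right]$
we get $\det U\det V_{22}=\det U_{11}$. So $\det U$ lives on $[0,\infty)$ and has
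mass $\det D\{0\}$ at $0$. Likewise $\det U\det V_{11}=\det U_{22}$, so $\det U$
lives on $(-\infty,0]$. This proves \eqref{det}.

Finally, with $E=S\setminus S_1$, the lower left block of $\Phi U^{S_1}$ is
$CV^E_{11}+DV^E_{21}$. By \eqref{supp} it lives on $S_1'$. The upper right block is
treated in the same way.
\end{proof}

By this lemma and \eqref{wp}, the measures $p,q$ belonging to $S=(0,\tau)$ form a
Krein pair of $k$ whenever the potential matches $k$ on $S$. In view of
\eqref{matrizant}, every kernel $\kappa(a,b)$ satisfies condition (iv) of Theorem
\ref{main1} with the potential $(a,b)$.

\section{Intermezzo: inversion of $T_J$ and of the resultant}\label{secinv}

Throughout this section $(a,b)$ is a potential and $k=\kappa(a,b)$. The first
proposition extends the Gohberg--Heinig formula \cite{GH}. We denote by $J_-$ and
$J_+$ the components of $\BR\setminus J$ to the left and to the right of $J$.

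\begin{Pn}\label{GH}
Let $J$ be admissible, and let $p,q,p^\times,q^\times$ belong to $S=J^\circ$. Then
$T_J$ is invertible on $M(J)$, on $\cB(J)$, on $L^1(J)$ and on $L^2(J)$, and
\begin{equation}\label{GHf}
\begin{aligned}
T_J^{-1}y&=p\,\big[(q^\times y)|_{J\cup J_+}\big]-q\,\big[(p^\times y)|_{J_+}\big]\\
&=q\,\big[(p^\times y)|_{J_-\cup J}\big]-p\,\big[(q^\times y)|_{J_-}\big].
\end{aligned}
\end{equation}
In particular, $|T_J^{-1}y|\le2\nu^2|y|$ with $\nu$ as in \eqref{major}.
\end{Pn}

\begin{proof}
The argument is the same in all four spaces. Since $S=J^\circ$,
\begin{equation}\label{incl}
\begin{aligned}
J_+-S&\subset J\cup J_+,&\qquad (J\cup J_+)+S'&\subset J_+,\\
J_-+S&\subset J_-\cup J,&\qquad (J_-\cup J)-S'&\subset J_-.
\end{aligned}
\end{equation}
Let $y$ live on $J$. Write $q^\times y=f_0+f_1$ with $f_0$ on $J_-$ and $f_1$ on
$J\cup J_+$. Write $p^\times y=g_0+g_1$ with $g_0$ on $J_-\cup J$ and $g_1$ on $J_+$.
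By \eqref{comm},
\[
x:=pf_1-qg_1=qg_0-pf_0 .
\]
The first expression lives on $J\cup J_+$ and the second on $J_-\cup J$, so $x$
lives on $J$. By \eqref{wp} and \eqref{bez},
\[
wx=(A+C)f_1-(B+D)g_1=y+(Bg_0-Af_0)+(Cf_1-Dg_1).
\]
By Lemma \ref{level} and \eqref{incl}, the last two brackets live on $J_-$ and
$J_+$. Hence $T_Jx=y$.

Now let $T_Jx=0$. Then $x=u+v$ with $u=(k_-x)|_J$ and $v=(k_+x)|_J$. Moreover
$z_-=u-k_-x$ lives on $J_-$, and $z_+=v-k_+x$ lives on $J_+$. Put
$\left[\begin{smallmatrix}\xi\\ \eta\end{smallmatrix}\right]
=V\left[\begin{smallmatrix}u\\ v\end{smallmatrix}\right]$. Then
\[
\begin{aligned}
U_{11}\xi+U_{12}\eta&=u,&\qquad C\xi+D\eta&=z_+,\\
U_{21}\xi+U_{22}\eta&=v,&\qquad A\xi+B\eta&=z_-.
\end{aligned}
\]
The first line gives $(U_{11}-U_{12}D^{-1}C)\xi=u-U_{12}D^{-1}z_+$. The factor on
the left belongs to $\cM_+$ and has mass $I_r$ at $0$. The right side lives on
$J\cup J_+$. So $\xi$ lives on $J\cup J_+$, and $\eta=D^{-1}(z_+-C\xi)$ lives on
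$J_+$. Symmetrically, the second line shows that $\eta$ lives on $J_-\cup J$ and
$\xi$ on $J_-$. Thus $\xi=\eta=0$, and $x=0$.
\end{proof}

For integrable kernels the link between the resultant and $T_\bT$ is due to
Gohberg, Kaashoek and Lerer \cite{GKL}. Here it takes the following form.

\begin{Pn}\label{resultant}
Let $p,q$ belong to $S=(0,\bT)$. Then the operator
$\bR h=(hp)|_{(0,\bT)}+(hq)|_{(-\bT,0)}$ is invertible on $\cK$.
\end{Pn}

\begin{proof}
First consider $\widetilde\bR h=(hp)|_{[0,\bT)}+(hq)|_{(-\bT,0)}$ on the space of all
finite matrix measures on $(-\bT,\bT)$. Split this space according to
$(-\bT,0)\cup[0,\bT)$. The diagonal block $h\mapsto(hp)|_{[0,\bT)}$ has the inverse
$h\mapsto(hp^{-1})|_{[0,\bT)}$. Since $q$ lives on $(-\bT,0]$, the Schur complement
of this block sends a measure $h$ on $(-\bT,0)$ to
\[
\big(hq-[(hp)|_{[0,\infty)}]\,p^{-1}q\big)\big|_{(-\bT,0)} .
\]
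Follow it by the invertible operator $h\mapsto(hp^\times)|_{(-\bT,0)}$. As
$p^{-1}qp^\times=q^\times$, the result is
\[
\Gamma h=\big([(hq)|_{(-\bT,\infty)}]\,p^\times-[(hp)|_{[0,\infty)}]\,q^\times\big)
\big|_{(-\bT,0)} .
\]
For $y\in\cB(0,\bT)$ put $\langle h,y\rangle=\int h(dt)\,y(-t)$. The second line of
\eqref{GHf} says that $\langle\Gamma h,y\rangle=\langle h,T_\bT^{-1}y\rangle$. Also
$\langle(hw)|_{(-\bT,0)},y\rangle=\langle h,T_\bT y\rangle$. The pairing separates
measures, so $h\mapsto(hw)|_{(-\bT,0)}$ is a two-sided inverse of $\Gamma$. Hence
$\widetilde\bR$ is invertible.

By \eqref{wp}, $\widetilde\bR(Xw)=XA\{0\}\delta$ for each constant matrix $X$. Thus
$\widetilde\bR$ maps $\BC^{r\times r}w$ onto $\BC^{r\times r}\delta$. Both spaces are
complements of $\cK$, and $\bR$ is the operator induced between the quotients. So
$\bR$ is invertible.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{secmain}

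We begin with one step of layer stripping. Suppose that a potential on $S$ matches
$k$ on $S$. Let $E$ be an interval disjoint from $S$ such that $S\cup E$ is an
initial interval, and put
\begin{equation}\label{spm}
s_+=-(D^{-1}C)|_E,\qquad s_-=-(A^{-1}B)|_{-E}.
\end{equation}
When the potential is extended to $S\cup E$, the blocks $C$ and $B$ are replaced by
$D(U^E_{21}+D^{-1}CU^E_{11})$ and $A(U^E_{12}+A^{-1}BU^E_{22})$. Hence the extended
potential matches $k$ on $S\cup E$ if and only if
\begin{equation}\label{step}
U^E_{21}=(s_+U^E_{11})|_E,\qquad U^E_{12}=(s_-U^E_{22})|_{-E}.
\end{equation}
For $S=(0,t)$ and $E=\{t\}$ these equations read
\begin{equation}\label{atom}
a\{t\}=-D\{0\}^{-1}C\{t\},\qquad b\{t\}=-A\{0\}^{-1}B\{-t\}.
\end{equation}

\begin{La}\label{local}
Let $s_\pm$ be finite measures on $\pm E$, and put $s=\|s_+\|+\|s_-\|$. If $s<1/8$,
then exactly one pair $(a,b)$ on $E$ with $\|a\|+\|b\|\le1/4$ satisfies
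\eqref{step}. It is a potential, and it depends holomorphically on $s_\pm$.
Conversely, if \eqref{step} holds with $\|a\|+\|b\|\le1/10$, then $s<1/8$.
\end{La}

\begin{proof}
Write \eqref{step} as the fixed point problem
\begin{align*}
a&=s_++\big(s_+(U^E_{11}-\delta)\big)|_E-(U^E_{21}-a),\\
\check b&=s_-+\big(s_-(U^E_{22}-\delta)\big)|_{-E}-(U^E_{12}-\check b).
\end{align*}
On the ball $\|a\|+\|b\|\le m$, a block of the $n$-th term of \eqref{series} has norm
at most $m^n/n!$ and Lipschitz constant at most $m^{n-1}/(n-1)!$. So the right side
has norm at most $s\cosh m+2(\sinh m-m)$ and Lipschitz constant at most
$s\sinh m+2(\cosh m-1)$. For $m=1/4$ and $s<1/8$ both numbers are less than $1/4$,
and the contraction principle applies. The iterates starting from $0$ are
holomorphic in $s_\pm$ and converge uniformly. The limit is a potential because
$\|b\{t\}a\{t\}\|<1$. Finally, the same equations give
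$s(2-\cosh m)\le m+2(\sinh m-m)$, and for $m=1/10$ this implies $s<1/8$.
\end{proof}

The mass of a finite measure on $(t,t+\ep)$ tends to $0$ with $\ep$. So a potential
that matches $k$ on $(0,t]$, where $0\le t<\bT$, has a matching extension to some
$(0,t+\ep)$.

\begin{La}\label{unique}
Two potentials that match $k$ on $S$ coincide on $S$.
\end{La}

\begin{proof}
Let $S_0\subset S$ be the largest initial interval on which they coincide, and
suppose that $S_0\ne S$. If $S_0=(0,t)$ with $t>0$, they coincide at $t$ by
\eqref{atom}. If $S_0=(0,t]$ with $t\ge0$, they coincide on a short interval
$(t,t+\ep)$ by Lemma \ref{local}. Both conclusions contradict the choice of $S_0$.
\end{proof}

\begin{La}\label{lower}
If condition {\rm(ii)} of Theorem \ref{main1} holds, then $\|T_Jx\|\ge c\|x\|$ for
all admissible $J$ and all $x\in M(J)$.
\end{La}

\begin{proof}
By translation, and by exhausting $J$ with compact intervals, we may assume that
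$J=[0,\sigma]$ with $\sigma<\bT$. Let $\varphi_\ep=\ep^{-1}1_{(0,\ep)}$. Then
\[
c\|x\varphi_\ep\|_1\le\|T_{\sigma+\ep}(x\varphi_\ep)\|_1\le|wx|\big((-\ep,\sigma+\ep)\big).
\]
As $\ep\to0$ the right side tends to $\|T_Jx\|$, and
$\liminf\|x\varphi_\ep\|_1\ge\|x\|$.
\end{proof}

\begin{Pn}\label{key}
If $k$ satisfies {\rm(ii)} or {\rm(iii)}, then $k=\kappa(a,b)$ for some potential
$(a,b)$.
\end{Pn}

\begin{proof}
Under either hypothesis $T_J$ is injective on $M(J)$ for every admissible $J$. Let
$\tau$ be the supremum of all $\sigma\le\bT$ such that some potential matches $k$ on
$(0,\sigma)$. By Lemma \ref{local}, $\tau>0$. For $0<\sigma<\tau$ we write
$U^\sigma,p_\sigma,q_\sigma,A_\sigma,\dots,D_\sigma$ for the objects belonging to
$S=(0,\sigma)$. They are well defined by Lemma \ref{unique}. We do not yet know that
the variation of the potential stays bounded as $\sigma\uparrow\tau$.

\smallskip\noindent\emph{Step 1: $k$ has a Krein pair $(p,q)$ at $\tau$.}
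Under (iii) this is clear, so assume (ii). Let
\[
N=\{x\in M([0,\tau]):\ (wx)|_{(0,\tau)}=0\}.
\]
The map $x\mapsto(x\{0\},x\{\tau\})$ is injective on $N$. It suffices to show that
$\dim N\ge2r$. Indeed, the map is then onto $\BC^{2r}$, and we can take for $p$ and
$\delta_\tau q$ the matrices with columns in $N$ and with end masses $(I_r,0)$ and
$(0,I_r)$.

By \eqref{orth} and Lemma \ref{lower}, $p_\sigma$ and $q_\sigma$ are bounded in norm.
So is $U^\sigma$, because $U^\sigma_{21}=(k_+p_\sigma)|_{(0,\sigma)}$ and
$U^\sigma_{12}=(k_-q_\sigma)|_{(-\sigma,0)}$. Let $W$ be a weak$^*$ limit of
$U^{\sigma}$ along a sequence $\sigma\uparrow\tau$. Since
$T_{(-\sigma,0]}q_\sigma=D_\sigma\{0\}\delta$, Lemma \ref{lower} gives
$|D_\sigma\{0\}\zeta|\ge c|\zeta|$ for $\zeta\in\BC^r$. By \eqref{det},
$|\det W(\BR)|\ge c^r$.

For $\zeta\in\BC^{2r}$ put
$\left[\begin{smallmatrix}u\\ v\end{smallmatrix}\right]=WZ_\tau\zeta$ and $x=u+v$. The
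measure $U^\sigma Z_\sigma$ lives on $[0,\sigma]$. By Lemma \ref{level}, the two block
rows of $\Phi U^\sigma Z_\sigma$ live on $(-\infty,0]$ and on $[\sigma,\infty)$. In the
limit we find that $u,v$ live on $[0,\tau]$, that $u-k_-x$ lives on $(-\infty,0]$, and
that $v-k_+x$ lives on $[\tau,\infty)$. The sum of the last two measures is $wx$, so
$x\in N$. If $x=0$, then $u$ lives on $\{0\}$ and $v=-u$ lives on $\{\tau\}$. Then
$u=v=0$, hence $W(\BR)\zeta=0$ and $\zeta=0$. Thus $\dim N\ge2r$.

\smallskip\noindent\emph{Step 2: $p_\sigma\to p$ and $q_\sigma\to q$ in norm as
$\sigma\uparrow\tau$.}
By \eqref{orth} we can write $wp=A+C$ and $wq=B+D$, where $A,B,C,D$ live on
$(-\infty,0]$, $(-\infty,-\tau]$, $[\tau,\infty)$, $[0,\infty)$. Let $\sigma>\tau/2$,
$\ep=\tau-\sigma$, $F=(-\ep,0]$ and $E=[\sigma,\tau)$. For matrix measures $\xi$ on $F$
and $\eta$ on $E$ consider
\[
x=p\xi+q\eta .
\]
It lives on $F\cup(0,\sigma)\cup E$. Each term of $wx=A\xi+C\xi+B\eta+D\eta$ vanishes
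on $(0,\sigma)$. The linear map $(\xi,\eta)\mapsto(x|_F,x|_E)$ differs from the
identity by an operator of norm at most
\[
|p|\big((0,\ep)\cup E\big)+|q|\big((-\ep,0)\cup(-E)\big).
\]
This tends to $0$ with $\ep$, since the sets decrease to the empty set. Hence for
small $\ep$ we can choose $(\xi,\eta)$ so that $x|_F=\delta$ and $x|_E=0$, and then
$(\xi,\eta)\to(\delta,0)$ as $\ep\to0$. Injectivity of $T_\sigma$ gives $x=p_\sigma$.
So $p_\sigma\to p$. The reflection $t\mapsto-t$ interchanges the roles of $p$ and
$q$, and yields $q_\sigma\to q$.

\smallskip\noindent\emph{Step 3: some potential matches $k$ on $(0,\tau)$.}
By Step 2, $D_\sigma=(wq_\sigma)|_{[0,\infty)}$ tends to $D$ in norm. The matrix
$D\{0\}$ is invertible, because $T_{(-\tau,0]}$ is injective and
$T_{(-\tau,0]}q=D\{0\}\delta$. So $D_\sigma^{-1}|_{[0,\bT]}$ stays bounded as
$\sigma\uparrow\tau$. On the other hand, with $E=[\sigma,\tau)$,
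\[
C_\sigma|_E=(wp_\sigma)|_E=\big(w(p_\sigma-p)\big)|_E\to0 .
\]
Hence the measure $s_+$ in \eqref{spm}, formed for $S=(0,\sigma)$ and this $E$, tends
to $0$. So does $s_-$, by symmetry. For $\sigma$ close to $\tau$, Lemma \ref{local}
extends the potential from $(0,\sigma)$ to $(0,\tau)$. By injectivity, the measures
$p,q,A,\dots,D$ above are the ones belonging to this potential and $S=(0,\tau)$.

\smallskip\noindent\emph{Step 4: $\tau=\bT$.}
Suppose that $\tau<\bT$, and define $a\{\tau\}$, $b\{\tau\}$ by \eqref{atom}. The
measure $x=p+\delta_\tau q\,a\{\tau\}$ lives on $[0,\tau]$, has $x\{0\}=I_r$, and
satisfies
\begin{align*}
T_{[0,\tau]}x&=\big(A\{0\}+B\{-\tau\}a\{\tau\}\big)\delta
+\big(C\{\tau\}+D\{0\}a\{\tau\}\big)\delta_\tau\\
&=A\{0\}\big(I_r-b\{\tau\}a\{\tau\}\big)\delta .
\end{align*}
Since $T_{[0,\tau]}$ is injective, $I_r-b\{\tau\}a\{\tau\}$ is invertible. So we have a
potential matching $k$ on $(0,\tau]$. It extends beyond $\tau$, contrary to the
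definition of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (i) implies (ii). By Proposition \ref{key}, each of (ii) and (iii) implies
that $k$ is in the range of $\kappa$. A kernel in this range satisfies (iv) by
Section \ref{secsys}, and (i) and (iii) by Proposition \ref{GH}.

Suppose that (iv) holds with a potential $(a,b)$. By \eqref{matrizant}, the measures
$p_\bT,q_\bT$ are the measures $p,q$ of Proposition \ref{resultant}. Equations
\eqref{orth} at $\tau=\bT$ say that
\begin{equation}\label{Rk}
\bR k=p+q-2\delta .
\end{equation}
The kernel $\kappa(a,b)$ solves the same equation, so $k=\kappa(a,b)$. This proves the
equivalences. The potential is unique by Lemma \ref{unique}, and the Krein pairs are
unique by (iii).

\smallskip
(1) We have shown that $\kappa$ is a holomorphic bijection from the potentials onto
the accelerants. Fix $k_0=\kappa(a_0,b_0)$. Split $(0,\bT)$ into finitely many points
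and open intervals, such that $|a_0|+|b_0|$ has mass at most $1/10$ on each of the open
intervals. Going from left to right, we recover $(a_0,b_0)$ from $k_0$ in finitely
many steps. At the points we use \eqref{atom}. On the intervals we use Lemma
\ref{local}, whose last assertion guarantees that $s<1/8$. Each step is holomorphic in
$k$ and in the part of the potential already found. The conditions $s<1/8$ and
$\det(I_r-b\{t\}a\{t\})\neq0$ are open. Hence the same steps define a holomorphic
inverse of $\kappa$ on a neighborhood of $k_0$ in $\cK$.

\smallskip
(2) Let $\cL$ be an $L$-algebra. The blocks of the $n$-th term of \eqref{series} are
dominated by $(|a|+|\check b|)^n$. So $U^E$ has entries in $\cL$ if $a$ and $\check b$
do. Restrictions do not lead out of $\cL$, and by the Neumann series neither do
one-sided inverses restricted to bounded intervals. One implication now follows from
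\eqref{kappa}. The other follows from the finite procedure in (1), since all iterates
in Lemma \ref{local} have entries in $\cL$.

\smallskip
(3) Let the mesh be less than $\ep$, and put $p_0=q_0=\delta$. We have
$p_{t_j}=p_{t_{j-1}}U^{E_j}_{11}+q_{t_{j-1}}U^{E_j}_{21}$ and $p_{t_{j-1}}|_{E_j}=0$. By
\eqref{major},
\[
\|(p_{t_j}-a)|_{E_j}\|\le\|\nu\|\,\|U^{E_j}_{11}-\delta\|
+\|U^{E_j}_{21}-a|_{E_j}\|+\nu\big((-\ep,0)\big)\|U^{E_j}_{21}\| .
\]
By \eqref{series}, the first two terms are at most a constant times the
$\mu\times\mu$ measure of $\{(s,t)\in E_j\times E_j:s<t\}$, and $\|U^{E_j}_{21}\|$ is at
most a constant times $\mu(E_j)$. So the sum over $j$ is at most a constant times
\[
(\mu\times\mu)\{(s,t):0<t-s<\ep\}+\nu\big((-\ep,0)\big),
\]
which tends to $0$ with $\ep$. The proof for $\check b$ is symmetric.

\smallskip
(4) By (2) the potential has no atoms, so $A\{0\}=D\{0\}=I_r$ for every $S$. Take
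$S=(0,t_j)$. Since $w=w^\sharp$, we have $(wp)^\sharp q=p^\sharp(wq)$. By \eqref{wp}
and Lemma \ref{level}, $A^\sharp q$ and $p^\sharp D$ therefore agree on $(-t_j,0)$. The
measure $\omega=|w|\nu$ dominates $|A|$ and $|D|$. Restricting to $-E_j$ we get
\[
\|(q_{t_j}-p_{t_j}^\sharp)|_{-E_j}\|\le
\omega\big((-\ep,\ep)\setminus\{0\}\big)\big(|q_{t_j}|(-E_j)+|p_{t_j}|(E_j)\big).
\]
Sum over $j$ and let $\ep\to0$. By (3) we obtain $\check b=a^\sharp$, that is, $b=a^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{matrizant} the representation holds with $f=p_\bT-\delta$ and
$g=q_\bT-\delta$. Then $\bR$ is the operator of Proposition \ref{resultant}, and
\eqref{res} is \eqref{Rk}.
\end{proof}

\section{Two classes of accelerants}\label{secclass}

In this section we prove parts (a) and (b) of Theorem \ref{main3}. Write
$k=k_d+k_c$, where $k_d$ is discrete and $k_c$ has no atoms. Let $T^d_J$ and
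$T^d_\tau$ be the operators belonging to $k_d$. The operator $T^d_J$ also acts on
$\ell^2(J)$, the $L^2$ space of the counting measure.

We use the following form of Wiener's lemma; see \cite{Bas} and
\cite[Section 4]{FGL}. \emph{Let $G$ be a discrete abelian group, and let $X$ be an
invertible operator on $\ell^2(G)$ whose matrix satisfies
$\sum_t\sup_s|X(s,s-t)|<\infty$. Then the matrix of $X^{-1}$ satisfies the same
condition.}

\begin{La}\label{wiener}
If $T^d_J$ is invertible on $\ell^2(J)$, then it is invertible on $M(J)$ and on
$L^1(J)$.
\end{La}

\begin{proof}
Extend $T^d_J$ by the identity outside $J$, and apply Wiener's lemma with
$G=\BR\times(\mathbb Z/r\mathbb Z)$, where $\BR$ has the discrete topology. We get
\[
\big((T^d_J)^{-1}x\big)(s)=\sum_tm_t(s)\,x(s-t),\qquad\sum_t\sup_s\|m_t(s)\|<\infty .
\]
The functions $m_t$ are Borel, since the inverse is a norm limit of polynomials in
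$T^d_J$ and its adjoint. So the same sum of translations and multiplications is a
bounded operator on $M(J)$ and on $L^1(J)$. Its being a two-sided inverse of $T^d_J$
amounts to pointwise identities between the coefficients, and these hold.
\end{proof}

\begin{La}\label{cont}
If $k_d$ is an accelerant and each $T_\tau$ is invertible on $L^1(0,\tau)$, then $k$
is an accelerant.
\end{La}

\begin{proof}
Put $G_\tau=(T^d_\tau)^{-1}$. On $L^1(0,\bT)$ define $K_0=0$ and
$K_\tau f=G_\tau[(k_cf)|_{(0,\tau)}]$. The range of $K_\tau$ lies in $L^1(0,\tau)$, and
on this subspace $I-K_\tau=G_\tau T_\tau$. So $I-K_\tau$ is invertible, and
$T_\tau^{-1}=(I-K_\tau)^{-1}G_\tau$. It remains to show that $K_\tau$ is norm
continuous on $[0,\bT]$.

By Proposition \ref{GH} for $k_d$, we have $|K_\tau f|\le\omega|f|$, where
$\omega=2\nu^2|k_c|$ is finite, atomless and independent of $\tau$. For $\sigma<\tau$
put $g=(K_\tau f)|_{(\sigma,\tau)}$. Then
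\[
K_\tau f-K_\sigma f=g+G_\sigma\big[(k_dg)|_{(0,\sigma)}\big],\qquad
\|g\|_1\le\sup_t\omega\big([t,t+\tau-\sigma]\big)\,\|f\|_1,
\]
where $G_0=0$. The supremum tends to $0$ with $\tau-\sigma$.
\end{proof}

To pass from $L^2$ to $\ell^2$, put $\psi_\ep=\ep^{-1/2}1_{(0,\ep)}$. For finite
$\BC^r$-valued measures $x,y$, dominated convergence gives, as $\ep\to0$,
\begin{equation}\label{bump}
\langle x\psi_\ep,y\psi_\ep\rangle_{L^2}
=\iint\Big(1-\frac{|s-t|}{\ep}\Big)_+y(dt)^*x(ds)\to\sum_ty\{t\}^*x\{t\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}\,{\rm(a)}]
By Lemma \ref{cont} it suffices to show that $k_d$ is an accelerant. This is trivial
if $k_d=0$. Suppose that $T_\bT\ge cI$ with $c>0$. Let $x$ be a finitely supported
measure in an admissible interval $J$, translated so that it lives on $[0,\bT)$. Apply
the inequality to $x\psi_\ep$ and use \eqref{bump}. This gives $T^d_J\ge cI$ on
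$\ell^2(J)$. By Lemma \ref{wiener}, $k_d$ satisfies condition (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,{\rm(b)}]
Necessity follows from Proposition \ref{GH}. Assume that $\|T_\tau^{-1}\|\le1/c$ on
$L^2(0,\tau)$ for all $\tau$. Let $x$ be finitely supported in an admissible $J$. After
a translation, the convex hull of its support is $[0,\sigma]\subset J$, with
$\sigma<\bT$. For $0<\ep<\alpha<\bT-\sigma$,
\[
c\|x\psi_\ep\|_2\le\|T_{\sigma+\ep}(x\psi_\ep)\|_2
\le\big\|[(wx)|_{(-\alpha,\sigma+\alpha)}]\psi_\ep\big\|_2 .
\]
Let first $\ep$ and then $\alpha$ tend to $0$. By \eqref{bump},
$c\|x\|_{\ell^2}\le\|T^d_Jx\|_{\ell^2}$. The same argument for $k^\sharp$ gives this
bound for the adjoint. So $T^d_J$ is invertible on $\ell^2(J)$, and hence on $M(J)$ and
on $L^1(J)$.

We verify (iii), and may assume that $J$ is not a point. Since $k_c$ is absolutely
continuous, $T_J-T^d_J$ is compact on $L^1(J)$. So $T_J$ is Fredholm of index zero on
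$L^1(J)$. Its range contains the dense subspace $L^2(J)$, so it is invertible there.
Moreover $T_J-T^d_J$ maps $M(J)$ into $L^1(J)$. Hence $T_J$ and $T_J^d$ induce the same
invertible operator on $M(J)/L^1(J)$. It follows that $T_J$ is invertible on $M(J)$.
\end{proof}

\section{An example with a singular continuous kernel}\label{secex}

We prove part (c) of Theorem \ref{main3}. The construction uses measures with mutually
singular convolution powers, as in the treatment of the Wiener--Pitt phenomenon in
\cite[Section 5.3]{Ru}.

Choose an integer $N\ge1$ with $\ep2^N\ge2$. There is a compact perfect set
$P\subset\BR$ which is linearly independent over $\mathbb Q$; see
\cite[Section 5.2]{Ru}. After scaling we may assume that $(2N+2)|t|<\bT/2$ on $P$. Let
$\rho$ be an even atomless probability measure on $P\cup(-P)$. Then $\rho^n$ lives on
the $\sigma$-compact set of sums $\pm t_1\pm\dots\pm t_n$ with distinct $t_j\in P$. By
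independence these sets are disjoint for $n=0,1,2,\dots$. They lie in a proper Borel
subgroup of $\BR$, so they have Lebesgue measure zero. Put
\begin{equation}\label{exk}
k=-\ep\rho^2(\delta-\rho^2)^N .
\end{equation}
This is a real, even, singular continuous measure on $(-\bT/2,\bT/2)$.

\begin{Pn}
For $k$ as in \eqref{exk} we have $I\le T_\bT\le(1+\ep)I$ on $L^2(0,\bT)$, but $k$ is
not an accelerant.
\end{Pn}

\begin{proof}
The Fourier transform $\widehat\rho$ takes values in $[-1,1]$. So
$\widehat w=1+\ep\widehat\rho^{\,2}(1-\widehat\rho^{\,2})^N$ takes values in
$[1,1+\ep]$. This proves the first assertion.

Let $\cL$ consist of the measures $x=\sum_{n\ge0}x_n$ with $x_n\ll\rho^n$ and
$\sum\|x_n\|<\infty$. It is an $L$-algebra. Since the powers of $\rho$ are mutually
singular, the components $x_n$ are unique, and they define a grading of $\cL$. Hence
$\Theta x=\sum i^nx_n$ is an automorphism of $\cL$ which commutes with restrictions.

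Suppose that $k$ is an accelerant. By Theorem \ref{main1}\,(2) and \eqref{series}, the
measure $p_\bT$ belongs to $\cL$. Applying $\Theta$ to \eqref{orth}, we see that
$x=\Theta p_\bT$ satisfies
\[
x=\delta+(\gamma x)|_{(0,\bT)},\qquad \gamma=\Theta k=\ep\rho^2(\delta+\rho^2)^N .
\]
All components of $\gamma$ are nonnegative, and $\gamma_0=0$. By induction on $n$ we get
$x_n\ge0$. So $x$ is a finite positive measure on $[0,\bT)$.

The measure $\gamma$ is even and atomless, lives on $(-\bT/2,\bT/2)$, and has mass
$\ep2^N\ge2$. For $s\in[0,\bT)$ the interval $(-s,\bT-s)$ contains $(0,\bT/2)$ or
$(-\bT/2,0)$, so its $\gamma$-measure is at least $1$. Therefore
\[
\|x\|=1+\int\gamma\big((-s,\bT-s)\big)\,x(ds)\ge1+\|x\|,
\]
which is impossible.
\end{proof}

\noindent\textbf{Remark.} By Theorem \ref{main1}, the kernel \eqref{exk} generates no
Krein system with a measure potential, although its weight $\widehat w$ is uniformly as
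close to $1$ as we please. By Theorem \ref{main3}\,(a), some $T_\tau$ fails to be
invertible on $L^1(0,\tau)$. Thus the positivity condition, which characterizes
hermitian accelerants among integrable kernels, is not sufficient for measures.

\end{document}
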